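# Which functions are outbreak probabilities of the zombie infection model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuelsen, Broman and Modée constructed a bounded-degree graph on which the zombie infection model has an outbreak at one bite rate and none at a slightly larger one. We determine the full extent of this non-monotonicity. On any bounded range of bite rates, a function is the outbreak probability of a bounded-degree graph if and only if it is upper semicontinuous, vanishes below some $a>1$, and is less than $1-1/\lambda$ for $\lambda>1$. We also determine exactly which sets occur as the set of bite rates admitting an outbreak.

## 1. Introduction

Graphs are simple, connected and locally finite. In the zombie infection model [1, 2], each vertex is susceptible, a zombie, or dead. After a linear time change, each edge between a zombie and a susceptible vertex hosts a *fight* at rate 1. With probability
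$$p=\lambda/(1+\lambda)$$
the zombie wins and bites its neighbour, which becomes a zombie. Otherwise the zombie dies. The parameter $\lambda>0$ is the *bite rate*.

Start with a finite nonempty set $\Delta$ of zombies and all other vertices susceptible. An *outbreak* is the event that infinitely many fights occur, and $\phi(\lambda,G,\Delta)$ is its probability. For bounded degree this agrees with the definition in [2], by Proposition 2.4 there. Our definition involves only the jump chain, so it also makes sense for unbounded degree. The *outbreak set* is
$$\mathcal O(G)=\{\lambda:\phi(\lambda,G,\Delta)>0\}.$$
Lemma 4 shows that it does not depend on $\Delta$.

### Previous results

The strongest non-monotonicity results for this model that I know of are those of Bethuelsen, Broman and Modée [2, Theorems 2.3(c) and 2.5(b)]. For $\lambda_1\approx1.6178$ and $\lambda_2\approx1.6247$ they construct:

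- a finite graph in which a given vertex is infected with probability above $0.1908$ at $\lambda_1$ and at most $0.1825$ at $\lambda_2$;
- a bounded-degree graph with continuous $\phi$ such that $\lambda_1\in\mathcal O(G)$ and $\lambda_2\notin\mathcal O(G)$.

Related examples exist for other models. Candellero and Stauffer [4] prove at least three phase transitions for first passage percolation in a hostile environment on a quasi-transitive graph, and sketch how to get any finite number. Deijfen and Häggström [6] give non-monotone coexistence regions for the two-type Richardson model. Bethuelsen, Baptista da Silva and Valesin [3] prescribe the critical value of the contact process.

### New results

**Theorem 1 (outbreak probabilities).** Let $1<L<\infty$ and $f:(0,L]\to[0,1]$. There exist a bounded-degree graph $G$ and a vertex $o$ with
$$\phi(\lambda,G,\{o\})=f(\lambda)\qquad\text{for every }\lambda\in(0,L]$$
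if and only if the following hold:

1. $f$ is upper semicontinuous;
2. $f=0$ on $(0,a)$ for some $a\in(1,L)$;
3. $f(\lambda)<1-1/\lambda$ for every $\lambda\in(1,L]$.

Recall that an $F_\sigma$ set is a countable union of closed sets.

**Theorem 2 (outbreak sets).**

(a) The outbreak sets of bounded-degree graphs are exactly the empty set and the $F_\sigma$ sets $\Lambda$ with $[L,\infty)\subset\Lambda\subset[a,\infty)$ for some $1<a<L<\infty$.

(b) The outbreak sets of locally finite graphs are exactly the $F_\sigma$ subsets of $(1,\infty)$.

For example, on some bounded-degree graph an outbreak is possible at $\lambda\in[2,100]$ if and only if $\lambda$ is rational. On some locally finite graph an outbreak is possible only at $\lambda=2$.

The next theorem directly strengthens the two examples of [2].

**Theorem 3.**

(a) Let $U,U'\subset(1,\infty)$ be disjoint compact sets. There is a quasi-transitive graph $G$ such that, for every $\Delta$, the function $\phi(\cdot,G,\Delta)$ is continuous, positive on $U$ and zero on $U'$.

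(b) Let $f$ be continuous on $[1,L]$ with $0\le f(\lambda)\le1-1/\lambda$, and let $\varepsilon>0$. There is a finite graph with vertices $o,y$ such that, starting from $o$,
$$|\mathbb P_\lambda(y\text{ is infected})-f(\lambda)|<\varepsilon\qquad\text{for all }\lambda\in[1,L].$$

Lemma 4 also answers Question 6 of [2], and the part of Question 4 there that concerns critical values. Monotonicity on $\mathbb Z^d$ is not addressed here.

### Method

Several ingredients come from [2]: the clock construction, the random walk and percolation comparisons, and the fast infection of large cliques. Both [2] and [4] use a race between a slow route and a fast route that opens at a threshold, and both arrange finite pieces in a tree.

The new difficulty is to resolve arbitrarily fine features in $\lambda$ without increasing the degree. Sections 5 and 6 build arbitrarily sharp band-pass filters of fixed degree. Section 7 uses them to approximate any positive continuous function within a fixed factor. Section 8 shows that composing such crude approximations gives exact equality.

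Throughout, $\rho=\rho(\lambda)=1-1/\lambda$.

## 2. Constraints valid on all graphs

**Lemma 4.**

(a) Whether $\phi(\lambda,G,\Delta)>0$ does not depend on $\Delta$.

(b) The function $\phi(\cdot,G,\Delta)$ is upper semicontinuous. Hence $\mathcal O(G)$ is $F_\sigma$.

(c) We have $\phi(\lambda,G,\{o\})=0$ for $\lambda\le1$, and $\phi(\lambda,G,\{o\})<\rho$ for $\lambda>1$.

(d) If degrees are at most $D$ and $p+p^2+\dots+p^{D-1}\le1$, then $\lambda\notin\mathcal O(G)$. Hence $\mathcal O(G)\subset[a,\infty)$ for some $a=a(D)>1$.

(e) If degrees are bounded and $\mathcal O(G)\ne\emptyset$, then $\mathcal O(G)$ contains a half-line.

The first claim of (c) is Theorem 2.6 of [2], and (e) is implicit in the proof of Theorem 2.7 there.

*Proof.* (a) Suppose $\phi(\lambda,G,\Delta)>0$, and let $B\supset\Delta\cup\Delta'$ be finite and connected. Each edge hosts at most one fight, so only finitely many fights involve $B$. Only countably many configurations are reachable from $\Delta$. So from one of them, say $\eta$, there is with positive probability an outbreak in which no fight involves $B$. Using the same Poisson fight times and outcomes, we see that $\eta$ with $B$ deleted also has an outbreak with positive probability.

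Let $B'$ be the union of $B$ and the non-susceptible vertices of $\eta$. It is finite and connected. Starting from $\Delta'$, the following has positive probability. First exactly $B'$ becomes infected. Then, among the vertices of $B'$ with a neighbour outside $B'$, exactly those that lie in $B$ or are dead in $\eta$ are killed. The resulting configuration evolves like $\eta$ with $B$ deleted.

(b) The probability of at least $n$ fights is a polynomial in $p$, and it decreases to $\phi$. The sets $\{\phi\ge1/j\}$ are therefore closed.

(c) Decide successive fights by one i.i.d. sequence of coins. Until the process stops, the number of zombies follows a $\pm1$ walk from 1 with up-probability $p$. An outbreak requires this walk to avoid 0, which has probability $\max(\rho,0)$.

For strictness, note that with positive probability $o$ first bites all its neighbours and the zombies lose every later fight. The process then stops with $o$ alive. If $\lambda>1$, the rest of the walk still avoids 0 with positive probability.

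(d) Start from one zombie. Give the $i$-th infected vertex its own coin sequence, with $\gamma_i$ wins before the first loss. It bites at most $\min(\gamma_i,D-1)$ vertices, or one more if $i=1$. An outbreak thus requires
$$1+\sum_{i\le n}\min(\gamma_i,D-1)\ge n\qquad\text{for all }n.$$
The summands are i.i.d. with mean $p+\dots+p^{D-1}\le1$, and they vanish with positive probability. So this event has probability zero. At $p=1/2$ the mean is strictly below 1, which gives $a(D)$.

(e) Now attach the coin sequences to the vertices, and let $D$ bound the degrees. An outbreak at $p_0$ yields an infinite path from $o$ of vertices with $\gamma\ge1$. So site percolation with parameter $p_0$ percolates. If $p^D\ge p_0$, then with positive probability there is an infinite path from $o$ of vertices with $\gamma\ge D$. Such vertices cannot be killed, so the whole path becomes infected. ∎

## 3. Clocks and blocks

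### Clocks

Give each *arc* (directed edge) $(x,y)$ an $\mathrm{Exp}(1)$ clock $Y_{xy}$, and declare it *winning* with probability $p$ and *losing* otherwise. All choices are independent. Suppose $x$ is infected at time $\tau_x$. If at time $\tau_x+Y_{xy}$ it is still alive and $y$ is still susceptible, they fight with the declared outcome. This constructs the process [2, Algorithm 2].

Call $(x,y)$ *sure* if it and all arcs out of $x$ with earlier clocks are winning. If $x$ is infected and $(x,y)$ is sure, then $y$ does not remain susceptible, whatever happens elsewhere. Sure arcs out of different vertices are independent. This is a version of the usual comparison between epidemics and directed percolation [5].

### Blocks

A *block* $H$ is a finite graph with an *input* vertex and a nonempty set of *outputs*. The outputs are leaves different from the input. Let $\deg H$ be the maximum degree after one extra edge is attached at the input.

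Start with a single zombie at the input, and let $X_H$ be the number of outputs ever infected. Put
$$M_H=\mathbb E X_H,\qquad \Phi_H(s)=\mathbb E\big[1-(1-s)^{X_H}\big]\quad(0\le s\le1).$$
These are polynomials in $p$ and $s$, and we usually suppress $\lambda$. The function $\Phi_H$ is strictly increasing in $s$, vanishes at 0, and satisfies
$$s\,\mathbb P(X_H\ge1)\le\Phi_H(s)\le sM_H.\tag{1}$$

We *attach* a block to an output of $H$ by identifying its input with that output. Until the output is bitten, the attached block is entirely susceptible. Afterwards, that output has no susceptible neighbour in $H$. So attachments do not affect the spread in $H$, and each infected output starts an independent process in its attached block.

Write $HH'$ for $H$ with a copy of $H'$ attached to every output. Its outputs are those of the copies. Then
$$M_{HH'}=M_HM_{H'},\qquad \Phi_{HH'}=\Phi_H\circ\Phi_{H'},\qquad \deg HH'\le\max(\deg H,\deg H').$$

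Consider an infinite product $G=H_0H_1H_2\cdots$ with input $o$, and put $X_n=X_{H_0\cdots H_n}$. An outbreak occurs exactly when $X_n\ge1$ for all $n$. Each input may lose its first fight, so
$$\mathbb P(X_{n+1}=0\mid X_0,\dots,X_n)\ge(1-p)^{X_n}.$$
Hence almost surely $X_n\to0$ or $X_n\to\infty$. It follows that
$$\phi(\lambda,G,\{o\})=\lim_{n\to\infty}\Phi_{H_0\cdots H_n}(s)\qquad\text{for every }s\in(0,1].\tag{2}$$

A *wire* is a block $W$ with one output. Its *crossing time* $T_W\in(0,\infty]$ is the infection time of the output, so $M_W=\mathbb P(T_W<\infty)$.

We will use the following consequence of concavity. If $X\in\{0,\dots,N\}$ and $\mathbb EX\ge\theta N$, then
$$\mathbb E[1-(1-s)^X]\ge\theta\big(1-(1-s)^N\big)\ge\tfrac\theta2\min(Ns,1).\tag{3}$$

**From now on, fix $a>1$** and put $\rho_a=1-1/a$. The path $P_r$ with $r$ edges is a wire with $M_{P_r}=p^r$. Let $S$ be the star with $d$ leaves, all of them outputs, and with its centre as input. Then $M_S=p+\dots+p^d$, which tends to $\lambda$ as $d\to\infty$. Fix $d=d(a)$ with $M_S(a)>1$.

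## 4. Cliques

We need a version of the complete-graph estimates of [2, Section 4] that is uniform in the surrounding graph.

Suppose a finite graph contains an $n$-clique $K$ with distinct vertices $o,b_1,\dots,b_N$. Suppose exactly one edge leaves $K$ at each $b_j$, and no other edge leaves $K$. Let $\mathbb P$ be the law of the process started from $o$.

Let $\mathbb P^*$ be the law with the following random initial state. Each $b_j$ is independently a zombie with probability $\rho$. All other vertices of $K$ are dead, and all vertices outside $K$ are susceptible.

**Lemma 5.** For every $N$ and $\varepsilon>0$ there is $n=n(a,N,\varepsilon)$ with the following property. Let $F\in[0,1]$ be a function of the set of ever-infected vertices outside $K$, with $F(\emptyset)=0$. Then, in any such graph and for all $\lambda\ge a$,
$$|\mathbb EF-\rho\,\mathbb E^*F|\le\varepsilon.$$

*Proof.* All estimates are as $n\to\infty$, uniformly in $\lambda\ge a$. First run the process on $K$ alone, using one i.i.d. coin sequence. Let $V_i$ be one plus the number of wins among the first $i$ coins, and let $Z_i=2V_i-1-i$. The process stops when $Z_i=0$ or $V_i=n$. Until then it has $Z_i$ zombies and $n-V_i$ susceptible vertices.

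By Hoeffding's inequality, the event
$$\mathcal G=\{|Z_i-1-(2p-1)i|\le i^{2/3}\text{ for all }i\ge n^{1/3}\}$$
has probability $1-o(1)$. On $\mathcal G$, for large $n$, there are two cases.

- The walk $Z$ hits 0 before step $n^{1/3}$, and no zombies remain.
- The walk never hits 0. This case has probability $\rho+o(1)$. The process stops with $V_i=n$, so $i=2n-1-Z_i$. The definition of $\mathcal G$ then gives $Z_i=n(2p-1)/p+O(n^{2/3})=\rho n+O(n^{2/3})$.

Given the coins, the vertices of $K\setminus\{o\}$ are exchangeable. So in the second case the final states of $b_1,\dots,b_N$ are within $o(1)$, in total variation, of their initial law under $\mathbb P^*$.

Next we bound the duration. On $\mathcal G$, before stopping, $Z_i\ge(i+1)/\sqrt n\ge V_i/\sqrt n$. Given the coins, the mean wait for the next fight is therefore at most $\sqrt n/(V_i(n-V_i))$. The sequence $V_i$ spends on average $1/p\le2$ steps at each value. Thus
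$$\mathbb E[\text{duration};\mathcal G]\le2\sqrt n\sum_{j=1}^{n-1}\frac1{j(n-j)}=o(1).$$

Now put independent rate-one Poisson clocks on the $N$ edges leaving $K$. With probability $1-o(1)$, none rings before the process on $K$ stops. The full process then agrees with the process on $K$ up to that time. In the first case $F=0$. In the second, the zombies other than the $b_j$ have no susceptible neighbours and may be regarded as dead. The strong Markov property finishes the proof. ∎

Attach a leaf to each $b_j$, take these leaves as outputs, and take $o$ as input. Call this block $A_{N,\varepsilon}$. Under $\mathbb P^*$ its outputs are infected independently with probability $\rho p\ge\rho_a/2$. Hence for $\lambda\ge a$,
$$\Phi_{A_{N,\varepsilon}}(s)\ge\rho-(1-\rho_as/2)^N-\varepsilon.\tag{4}$$
Put $\beta=\rho_a^2/4$ and $A_N=A_{N,\beta}$. Applying the lemma to the fraction of infected outputs gives
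$$M_{A_N}\ge(\rho^2p-\beta)N\ge\beta N\qquad(\lambda\ge a).\tag{5}$$

## 5. Reliable wires of bounded degree

We first connect arbitrarily many terminals, with degree and reliability independent of their number. The recursive amplification is in the spirit of Moore and Shannon [7].

**Lemma 6.** There are $c_0>0$ and $D_0$, depending only on $a$, such that for every $\ell\ge2$ there is a finite graph $Q_\ell$ with terminals $z_1,\dots,z_\ell$ and the following property. Attach one external edge at each terminal. Then all degrees in $Q_\ell$ are at most $D_0$. Moreover, for $\lambda\ge a$ and $i\ne j$, with probability at least $c_0$ there is a path of sure arcs that starts at $z_i$, runs in $Q_\ell$, and ends with the external arc out of $z_j$.

*Proof.* Choose $\kappa>0$ such that $q:=(1-2\kappa)a/(1+a)>1/2$. Put
$$\omega=1-\frac{1-q}{q},\qquad\theta=\frac{\kappa\omega}{36},\qquad k=\lceil4/\theta^2\rceil,\qquad n=\lceil(k+1)/\kappa\rceil.$$
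A *junction* consists of an $n$-clique, its *core*, and $k+1$ further vertices, its *ports*. Each port is adjacent to the whole core. Core vertices will have no other neighbours, and ports will have total degree at most $2n$.

For distinct ports $z,z'$ of a junction, write $z\Rightarrow z'$ if there is a sure path from $z$ to $z'$ with all interior vertices in the core. This event depends only on arcs out of $z$ and out of the core.

**Step 1: $\mathbb P(z\Rightarrow z')\ge\theta$.** With probability at least $p/2\ge1/4$, the earliest arc out of $z$ is winning and enters the core. Condition on this, and declare its head *discovered* and *active*.

At each step, choose an active vertex and reveal the head and outcome of its earliest unrevealed arc. If the arc is losing, deactivate the vertex. If it is winning, then it is sure. If moreover its head is an undiscovered core vertex, that vertex becomes discovered and active. Stop when no vertex is active, when a sure arc to $z'$ is found, or after $\lfloor\kappa n\rfloor$ steps.

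Before each step at most $\kappa n$ vertices have been discovered. Core degrees are at most $(1+\kappa)n$. The next head is uniform among the unrevealed neighbours, and these include $z'$ and all undiscovered core vertices. So, given the past, a step creates an active vertex with probability at least $q$, and finds a sure arc to $z'$ with probability at least $1/(4n)$.

The number of active vertices falls by at most one per step. By comparison with a simple random walk, it reaches zero with probability at most $1-\omega$. Let $\zeta$ be the probability of finding a sure arc to $z'$. Each of the $\lfloor\kappa n\rfloor$ steps is performed with probability at least $\omega-\zeta$, so
$$\zeta\ge\frac{\lfloor\kappa n\rfloor}{4n}(\omega-\zeta).$$
Since $\lfloor\kappa n\rfloor\ge\kappa n/2$, we get $\zeta\ge\kappa\omega/9$. This proves Step 1.

**Step 2: the graph.** Take vertices $(i,w)$, where $1\le i\le\ell$ and $w$ is a word of length at most $h$ over $\{1,\dots,k\}$.

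- For $|w|<h$ and each $i$, add a junction with ports $(i,w),(i,w1),\dots,(i,wk)$.
- For $|w|=h$, add the path $(1,w),(2,w),\dots,(\ell,w)$.

Put $z_i=(i,\emptyset)$. All degrees are at most $D_0=2n$, so each arc is sure with probability at least $1/(4n)$.

Fix $i\ne j$. For $|w|=h$, let $C_w$ be the event that all arcs of the added path from $(i,w)$ to $(j,w)$ are sure. For $|w|<h$, let
$$C_w=\bigcup_{e=1}^k\Big(\{(i,w)\Rightarrow(i,we)\}\cap C_{we}\cap\{(j,we)\Rightarrow(j,w)\}\Big).$$
On $C_w$ there is a sure path from $(i,w)$ to $(j,w)$.

The event $C_w$ uses only arcs out of ports and cores indexed by $w$ and its extensions. It uses no arc out of $(j,w)$. Therefore the events $C_{w1},\dots,C_{wk}$, the family $\{(i,w)\Rightarrow(i,we)\}_e$ and the family $\{(j,we)\Rightarrow(j,w)\}_e$ are mutually independent.

The expected number of letters $e$ for which both junction events occur is at least $\theta^2k$. Write $t_m=\mathbb P(C_w)$ for $|w|=h-m$. By (3),
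$$t_0\ge(4n)^{-\ell},\qquad t_{m+1}\ge\tfrac{\theta^2}2\min(kt_m,1)\ge\min(2t_m,\theta^2/2).$$
So $t_h\ge\theta^2/2$ for a suitable $h=h(a,\ell)\ge1$. The external arc out of $z_j$ is sure independently of $C_\emptyset$. Take $c_0=\theta^2/(8n)$. ∎

We can now turn any block into a sharp and slow filter.

**Lemma 7.** There are $c\in(0,1)$ and $D_1\ge d+1$, depending only on $a$, with the following property. Let $B$ be a block, and let $U\subset[a,\infty)$ and $U'\subset(0,\infty)$ satisfy
$$\inf_UM_B>1,\qquad\sup_{U'}M_B<1.$$
(The set $U'$ may be empty.) For all $\eta>0$ and $T<\infty$ there is a wire $W$ with $\deg W\le\max(D_1,\deg B)$ and
$$M_W\ge c\text{ on }U,\qquad M_W\le\eta\text{ on }U',\qquad\mathbb P(T_W\le T)\le\eta\text{ for all }\lambda.$$

*Proof.* Suppose a block $H$ has $b$ outputs and $M_H>1$. Then $X_{H^h}$ is generation $h$ of a Galton–Watson process with offspring variance at most $bM_H$. The Paley–Zygmund inequality gives
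$$\mathbb P\big(X_{H^h}\ge M_H^h/2\big)\ge\frac1{4(1+b/(M_H-1))}\qquad\text{for all }h.$$
Let $\pi_S>0$ be a lower bound for the right side when $H=S$ and $\lambda\ge a$. Let $\pi_B>0$ be one when $H=B$ and $\lambda\in U$.

Put $F=S^hB^{h'}$. On $U$,
$$\mathbb P(X_F\ge1)\ge\pi_S\Big(1-(1-\pi_B)^{M_S(a)^h/2}\Big).$$
Fix $h$ so that this is at least $\pi_S/2$. On $U'$ we have $\mathbb P(X_F\ge1)\le d^h(\sup_{U'}M_B)^{h'}$, which is at most $\eta$ for large $h'$.

Suppose $F$ has $\ell$ outputs. Identify them with the terminals $z_1,\dots,z_\ell$ of $Q_{\ell+1}$, and attach an output leaf to $z_{\ell+1}$. This is $W$. The degree bound holds with $D_1=\max(D_0,d+1)$.

Until a terminal is first infected, the process agrees with that on $F$. It uses no arc whose tail is in $Q_{\ell+1}$. Applying Lemma 6 to the first infected terminal gives
$$c_0\,\mathbb P(X_F\ge1)\le M_W\quad(\lambda\ge a),\qquad M_W\le\mathbb P(X_F\ge1)\quad(\lambda>0).$$
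Take $c=c_0\pi_S/2$.

Finally, if $T_W\le T$, some self-avoiding path of $h'$ arcs from the input has total clock time at most $T$. With $D=\max(D_1,\deg B)$, this has probability at most $(DT)^{h'}/h'!$. That is at most $\eta$ for large $h'$. ∎

**Corollary 8.** For every $\eta>0$, the following wires exist with degree at most $D_1$.

- *Delay wires:* given $T$, a wire with $M_W\ge c$ on $[a,\infty)$ and $\mathbb P(T_W\le T)\le\eta$.
- *High-pass wires:* given $0<u<v$ with $v\ge a$, a wire with $M_W\ge c$ on $[v,\infty)$ and $M_W\le\eta$ on $(0,u]$.

*Proof.* For the first, take $B=S$. For the second, take $B=P_rS^j$. Then $M_B=p^rM_S^j$ increases with $\lambda$, and $\log M_B$ has the sign of $\chi-r/j$, where $\chi=\log M_S/\log(1/p)$. The function $\chi$ is strictly increasing where it is positive, and $\chi(v)>0$. Choose $r/j$ strictly between $\max(0,\chi(u))$ and $\chi(v)$. ∎

## 6. A gate that closes at high bite rates

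This is the source of non-monotonicity. A vertex $x$ has many susceptible neighbours, called guards. If $x$ is infected early, a guard almost certainly kills it. If it is infected only after the guards have been removed, it has a much better chance of passing the infection on. A high bite rate opens the early route.

**Lemma 9.** For $L>a$ and $\delta\in(0,1)$ there are $\alpha\in(0,1)$ and $D_2$ with the following property. For all $a\le u<v\le L$ there is a wire $\Gamma$ with $\deg\Gamma\le D_2$ and
$$M_\Gamma\ge\alpha\text{ on }[a,u],\qquad M_\Gamma\le\delta\alpha\text{ on }[v,L].$$

*Proof.* **Constants.** Put $q=\rho_ac/4$. Choose $k$ so large that
$$(1-q)^k\le\delta\alpha/3,\qquad\text{where }\alpha=\frac{\rho_aq}{32(k+1)}.$$
Then choose integers $m,r,R$ with
$$7L/m\le\delta\alpha/3,\qquad m(1-q)^r\le1/2,\qquad R\ge2m(1+L).$$
Put $N=k+mr+1$, and let $n=n(a,N,\delta\alpha/3)$ be given by Lemma 5. None of these depends on $u$ or $v$.

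**The graph.** Take a clique $K$ as in Lemma 5, with input $o$. Take a further vertex $x$, adjacent to an output leaf $y$ and to $m$ *guards*. Give each guard $R$ pendant leaves. Join each $b_j$ by an edge to the input of its own wire from Corollary 8. These $N$ wires are:

- $k$ *early* wires, whose outputs are identified with $x$;
- $r$ *middle* wires for each guard, whose outputs are identified with that guard;
- one *late* wire, whose output is identified with $x$.

The degree is at most $D_2=\max(n,D_1,k+m+2,r+R+1)$.

Work under $\mathbb P^*$, so that $K$ has no susceptible vertices. As long as its output is susceptible, each wire together with its $b_j$ evolves as it would in isolation. Let $\widehat T\in(0,\infty]$ be the time at which it would bite its output in isolation. We call this its *arrival time*.

In the full graph, the wire can bite its output only at time $\widehat T$, and the output is not susceptible after $\widehat T$. The arrival times are independent of each other and of all arcs out of $x$ and the guards. For a wire $W$,
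$$\mathbb P^*(\widehat T<\infty)=\rho pM_W,\qquad\mathbb P^*(\widehat T\le T)\le\mathbb P(T_W\le T).$$
The first quantity is at least $2q$ when $\lambda\ge a$ and $M_W\ge c$. Also, a finite $\widehat T$ is at most the sum of all clocks in the wire and its feeding edge. The law of this sum does not depend on $\lambda$.

We can therefore choose the wires and two times $T_1,T_2$ in the following order.

1. The early wires are copies of a high-pass wire with $M_W\le1/(2k)$ on $(0,u]$ and $M_W\ge c$ on $[v,\infty)$. Choose $T_1$ with $\mathbb P^*(\widehat T\le T_1)\ge q$ for all $\lambda\ge v$.
2. The middle wires are copies of a delay wire with $\mathbb P(T_W\le T_1+1)\le1/(m^2r)$. Choose $T_2$ with $\mathbb P^*(\widehat T\le T_2)\ge q$ for all $\lambda\ge a$.
3. The late wire is a delay wire with $\mathbb P(T_W\le T_2)\le q$. Then $\mathbb P^*(T_2<\widehat T<\infty)\ge q$ for all $\lambda\ge a$.

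We need one more estimate. Fix an arc and $t$ other arcs with the same tail. The probability that none of these $t$ arcs is both losing and earlier than the fixed arc is
$$\frac1{t+1}\sum_{i=0}^tp^i\le\frac{1+\lambda}{t+1}.\tag{6}$$

**The case $\lambda\in[a,u]$.** Consider five independent events.

- (E1) No early wire arrives. This has probability at least $1/2$.
- (E2) Every guard has a middle wire arriving by time $T_2$. This has probability at least $1-m(1-q)^r\ge1/2$.
- (E3) The late wire arrives at a finite time after $T_2$. This has probability at least $q$.
- (E4) Every guard has a losing arc to one of its pendant leaves that is earlier than its arc to $x$. By (6), this has probability at least $1/2$.
- (E5) The arc $(x,y)$ is winning and earlier than the $k$ arcs from $x$ into the early wires. This has probability at least $1/(2(k+1))$.

Suppose all five occur. A pendant leaf can be bitten only by its guard, so by (E4) an infected guard dies before it can bite $x$. By (E1) and (E3), $x$ is bitten by the late wire after time $T_2$. By (E2), no guard is susceptible then. Every susceptible neighbour of $x$ other than $y$ thus lies in an early wire, and by (E5) $x$ bites $y$.

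Lemma 5 now gives
$$M_\Gamma\ge\rho_a\frac q{16(k+1)}-\frac{\delta\alpha}3\ge\alpha.$$

**The case $\lambda\in[v,L]$.** Consider three events.

- (F1) Some early wire arrives by time $T_1$. This fails with probability at most $(1-q)^k$.
- (F2) No middle wire arrives by time $T_1+1$. This fails with probability at most $1/m$.
- (F3) For some guard $g$, the arc $(x,g)$ is losing and $Y_{xg}<\min(1,Y_{xy})$.

To bound the failure of (F3), consider the earliest losing arc from $x$ to a guard. By (6), (F3) fails with probability at most
$$\frac{1+L}m+\Big(1-\frac{1-e^{-1}}{1+L}\Big)^m\le\frac{3(1+L)}m.$$

Suppose all three occur. Then $\tau_x\le T_1$. The guard $g$ cannot be bitten by $x$, and none of its wires arrives by time $T_1+1$. So $g$ is susceptible at time $\tau_x+Y_{xg}$. Hence $x$ is dead by that time and never bites $y$.

Lemma 5 gives
$$M_\Gamma\le(1-q)^k+\frac{7L}m+\frac{\delta\alpha}3\le\delta\alpha.\qquad∎$$

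**Corollary 10 (band-pass wires).** For $L>a$ there is $D_3=D_3(a,L)$ with the following property. Let $0<u'<u\le v<v'\le L$ with $u\ge a$, and let $\eta>0$. There is a wire of degree at most $D_3$ with
$$M_W\ge c^2\text{ on }[u,v],\qquad M_W\le\eta\text{ on }(0,u']\cup[v',L].$$

*Proof.* Apply Lemma 9 with $\delta=\beta/6$ to the pair $v<v'$. Put $N=\lceil2/(\alpha\beta)\rceil\le3/(\alpha\beta)$ and $B=A_N\Gamma$. The degree of $B$ is bounded in terms of $a$ and $L$. By (5),
$$M_B\ge\beta N\alpha\ge2\text{ on }[a,v],\qquad M_B\le N\delta\alpha\le\tfrac12\text{ on }[v',L].$$
Lemma 7 gives a wire with mean at least $c$ on $[a,v]$ and at most $\eta$ on $[v',L]$. Attach to it a high-pass wire for the pair $u'<u$. ∎

## 7. Approximation within a fixed factor

**Proposition 11.** There are $s_0,s_1\in(0,1)$ depending only on $a$, and for each finite $L>a$ a number $D(a,L)$, with the following property. For every continuous $g:[1,\infty)\to(0,s_1]$ there is a block $H$ with $\deg H\le D(a,L)$ and
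$$\Phi_H(s_0)\le s_0M_H\le g\ \text{ on }[1,L],\qquad\Phi_H(s_1)\ge g\ \text{ on }[a,\infty).$$
Distinct outputs of $H$ have distinct neighbours.

*Proof.* Put $s_1=\beta/2$. Since $p\ge1/2$ for $\lambda\ge1$, the relatively open sets
$$\{\lambda\ge1:\ g/2<p^r<2g\},\qquad r=1,2,\dots,$$
cover $[1,L+3]$. By compactness there is $\xi\in(0,\min(1,a-1))$ such that every closed subinterval of length $3\xi$ lies in one of them.

Put $u_j=a+j\xi$, and let $J$ be the least integer with $u_{J-1}\ge L$. Then $1<u_{-1}$ and $u_{J+1}<L+3$. Put $\eta=(J+1)^{-1}\min_{[1,L]}g$.

For $0\le j<J$, choose $r_j$ with $g/2<p^{r_j}<2g$ on $[u_{j-1},u_{j+2}]$. Take a wire from Corollary 10, with $L+3$ in place of $L$, and attach $P_{r_j}$ to it. This gives a wire $W_j$ with:

- $M_{W_j}\ge c^2g/2$ on $[u_j,u_{j+1}]$;
- $M_{W_j}\le2g$ on $(u_{j-1},u_{j+2})$;
- $M_{W_j}\le\eta$ on the rest of $[1,L]$.

Let $W_J$ be a high-pass wire with mean at least $c$ on $[u_J,\infty)$ and at most $\eta$ on $(0,L]$.

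Attach a leaf to each terminal of $Q_{J+2}$. Declare one leaf the input and the other $J+1$ leaves outputs. By Lemma 6, each output is infected with probability at least $c_0/2$ when $\lambda\ge a$. Attach $W_0,\dots,W_J$ to these outputs, and call the resulting block $H'$. Its degree is bounded in terms of $a$ and $L$.

Each $\lambda$ lies in at most three of the intervals $(u_{j-1},u_{j+2})$. Hence, with $c_1=c_0c^2/4$,
$$M_{H'}\le6g+(J+1)\eta\le7g\ \text{ on }[1,L],\qquad\mathbb P(X_{H'}\ge1)\ge c_1g\ \text{ on }[a,\infty).$$

Put $N=\lceil1/(c_1s_1^2)\rceil$, $s_0=1/(7N)$ and $H=A_NH'$. On $[1,L]$ we have $s_0M_H\le7s_0Ng=g$. On $[a,\infty)$, inequalities (3), (5) and (1) give
$$\Phi_H(s_1)\ge s_1\min\big(N\Phi_{H'}(s_1),1\big)\ge\min(Ns_1^2c_1g,\ s_1)\ge g.$$
The outputs of $H$ lie in disjoint wires, which gives the last claim. ∎

## 8. Exact realisation

The two bounds in Proposition 11 concern different arguments $s_0$ and $s_1$. By (2), that difference disappears in an infinite product.

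**Proposition 12.** Let $a<L\le\infty$. Let $f:[1,\infty)\to[0,1]$ be upper semicontinuous, with $f=0$ on $[1,a)$ and $\inf_{\lambda\ge a}(\rho-f)>0$. There is a graph $G=H_0H_1\cdots$ with input $o$ such that
$$\phi(\lambda,G,\{o\})\ge f(\lambda)\qquad\text{for all }\lambda\ge1,$$
with equality when $\lambda\le L$. If $L<\infty$, then $G$ has bounded degree.

*Proof.* The functions
$$f_n(\lambda)=\frac1n+\sup_{\mu\ge1}\big(f(\mu)-n|\lambda-\mu|\big)$$
are continuous, strictly positive and at least $f$. By upper semicontinuity they converge pointwise to $f$. Put $L_n=L$ if $L<\infty$, and $L_n=a+n$ otherwise.

Write $\Psi_n=\Phi_{H_0\cdots H_n}$. We choose the blocks so that
$$\Psi_n(s_1)\ge f\ \text{ on }[a,\infty)\quad(n\ge0),\qquad\Psi_n(s_0)\le f_n\ \text{ on }[1,L_n]\quad(n\ge1).\tag{7}$$
By (4), we may take $H_0=A_{N,\varepsilon}$ with $N$ large and $\varepsilon$ small.

Suppose $H_0,\dots,H_{n-1}$ have been chosen. For each $\lambda\ge1$, define $g_n(\lambda)\in(0,s_1]$ by
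$$\Psi_{n-1}(g_n)=\min\big(f_n,\Psi_{n-1}(s_1)\big).$$
The function $\Psi_{n-1}$ is jointly continuous in $(\lambda,s)$, strictly increasing in $s$, and zero at $s=0$. So $g_n$ is well defined and continuous.

Let $H_n$ be the block from Proposition 11 for $g_n$ and $L_n$. Since $\Psi_n=\Psi_{n-1}\circ\Phi_{H_n}$, we get
$$\Psi_n(s_1)\ge\Psi_{n-1}(g_n)\ge f\ \text{ on }[a,\infty),\qquad\Psi_n(s_0)\le\Psi_{n-1}(g_n)\le f_n\ \text{ on }[1,L_n].$$
This proves (7).

By (2), both $\Psi_n(s_0)$ and $\Psi_n(s_1)$ converge to $\phi(\lambda,G,\{o\})$. So $\phi\ge f$ on $[a,\infty)$, and $\phi\le f$ for $1\le\lambda\le L$. On $[1,a)$ the bound $\phi\ge f$ is trivial. If $L<\infty$, all degrees are at most $\max(\deg H_0,D(a,L))$. ∎

### Proof of Theorem 1

Necessity is Lemma 4(b), (c) and (d).

For sufficiency, extend $f$ by zero beyond $L$. It remains upper semicontinuous. The function $\rho-f$ is lower semicontinuous and positive on $[a,L]$, so it is bounded away from zero there. Beyond $L$ it is at least $\rho(L)$. Proposition 12 gives $\phi=f$ on $[1,L]$. Below 1, both functions vanish. ∎

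### Proof of Theorem 2

Necessity in both parts follows from Lemma 4. An infinite path has empty outbreak set, by Lemma 4(d).

Let $\Lambda=\bigcup_{j\ge1}F_j\subset[a,\infty)$ with each $F_j$ closed, and put
$$f=\frac{\rho_a}2\sum_{j\ge1}2^{-j}\mathbf 1_{F_j}.$$
This is a uniform limit of upper semicontinuous functions, so it is upper semicontinuous. It is at most $\rho_a/2$ and is positive exactly on $\Lambda$.

(a) Suppose $[L,\infty)\subset\Lambda$. Proposition 12 gives a bounded-degree graph with $\phi=f$ on $[1,L]$ and $\phi\ge f>0$ on $[L,\infty)$. Its outbreak set is $\Lambda$.

(b) Proposition 12 with $L=\infty$ realises every $F_\sigma$ subset of $[a,\infty)$. For a general $F_\sigma$ set $\Lambda\subset(1,\infty)$, take rooted graphs $G_j$ with $\mathcal O(G_j)=\Lambda\cap[1+1/j,\infty)$. Join the root of $G_j$ by an edge to the $j$-th vertex of a ray, and start from the first vertex of the ray.

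Each root is infected with positive probability, and $G_j$ then evolves as in isolation. Some forward arc of the ray is losing, so almost surely only finitely many roots are infected. The outbreak set is therefore $\bigcup_j\mathcal O(G_j)=\Lambda$. ∎

### Proof of Theorem 3(a)

**The block.** Choose $1<a<L$ with $U\cup U'\subset[a,L]$. Apply Proposition 11 to a continuous $g$ with $g=s_1$ on $U$ and $g\le s_0/(2d)$ on $U'$. By (1), $M_H\ge1$ on $U$. Also $M_H\le1/(2d)$ on $U'$. So $B=SH$ satisfies the hypotheses of Lemma 7.

Fix $h$ with $cM_S(a)^h>1$. Let $W$ be the wire from Lemma 7 with $\eta=d^{-h}/2$, and put $C=S^hW$. Then $M_C>1$ on $U$ and $M_C<1$ on $U'$. The automorphisms of the block $C$ that fix its input act transitively on its outputs.

**The graph.** Put $G_0=CCC\cdots$ and $G_{j+1}=CG_j$. Regard $G_j$ as the copy attached to the first output, and let $G=\bigcup_jG_j$. This is a tree of copies of $C$, in which every copy has one parent and $d^h$ children.

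Each $G_j$ is isomorphic to $G_0$. The natural isomorphisms $G_j\to G_{j+1}$ extend one another, so they define an automorphism of $G$ that shifts generations by one. Two copies in the same generation have a common ancestor, and transitivity on outputs gives an automorphism taking one to the other. Hence $G$ is quasi-transitive.

**The outbreak probability.** Let $\psi(\lambda)$ be the outbreak probability of $G_0$ from its input. It is the survival probability of a Galton–Watson process with offspring $X_C$. This offspring law has bounded support, charges 0, and is continuous in $\lambda$. So $\psi$ is continuous, and it is positive exactly when $M_C>1$.

Let $\Delta\subset G_i$ and $j\ge i$. Write $G_j=C^tG_0$, with $t$ so large that $\Delta$ lies in $C^t$ and avoids its outputs. Let $X$ count the outputs of $C^t$ infected from $\Delta$. Then
$$\phi(\lambda,G_j,\Delta)=\mathbb E\big[1-(1-\psi)^X\big].$$
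This is continuous in $\lambda$ and zero on $U'$.

The processes on $G$ and $G_j$ agree unless the input of $G_j$ is infected. That requires winning arcs across $j-i$ specified cut edges. So
$$|\phi(\lambda,G,\Delta)-\phi(\lambda,G_j,\Delta)|\le p^{\,j-i}.$$
The convergence is locally uniform in $\lambda$. Thus $\phi(\cdot,G,\Delta)$ is continuous and zero on $U'$. It is positive on $U$, because with positive probability the infection reaches the input of a copy of $G_0$ disjoint from $\Delta$. ∎

### Proof of Theorem 3(b)

The function $\tilde f=\max(f-\varepsilon/2,0)$, extended by zero below 1, satisfies the conditions of Theorem 1. Let $G=H_0H_1\cdots$ be the graph constructed for it. The continuous functions $\mathbb P(X_{H_0\cdots H_n}\ge1)$ decrease to the continuous function $\tilde f$ on $[1,L]$. By Dini's theorem, some $n\ge1$ makes the error less than $\varepsilon/2$ throughout $[1,L]$.

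Identify all outputs of $H_0\cdots H_n$ to a single vertex $y$. They have distinct neighbours, so the graph stays simple. The identification does not change the process until an output is first infected. Hence
$$\mathbb P(y\text{ is infected})=\mathbb P(X_{H_0\cdots H_n}\ge1),$$
which is within $\varepsilon$ of $f$ on $[1,L]$. ∎
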